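\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\Sym{{\bf Sym}}
\def\K{{\mathbb K}}
\def\NN{{\mathbb N}}
\def\A{{\mathcal A}}
\def\LL{{\mathcal L}}
\def\KK{{\bf K}}
\def\XX{{\bf X}}
\def\dd{{\bf d}}
\def\ee{{\bf e}}
\def\D{{\sf D}}
\def\E{{\sf E}}
\def\tH{\tilde H}
\def\Des{\operatorname{Des}}
\def\Drop{\operatorname{Drop}}
\def\Cr{\operatorname{cr}}
\def\st{\operatorname{st}}
\def\<{\langle}
\def\>{\rangle}
\def\qbin#1#2{{\begin{bmatrix}#1\\#2\end{bmatrix}}_q}

\title[Hecke algebras and noncommutative Hall-Littlewood functions]
{Affine Hecke algebras, noncommutative Hall-Littlewood functions,
and the exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

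\begin{document}

\begin{abstract}
We show that two known theories of noncommutative Hall-Littlewood functions
come from a single scalar product, the invariant form of an action of the
affine Hecke algebra of type $C$ on noncommutative symmetric functions.
Hivert's functions and their Macdonald-like extensions are orthogonal for this
form, and the Kostka matrix of Novelli, Thibon and Williams is one of its Gram
matrices. This answers a question of these authors. We also prove that the type
$B$ matrices which they proposed are nonnegative, and we extend the
$q$-enumeration of permutation tableaux to natural unit interval orders.
For the partially asymmetric exclusion process (PASEP) with all five
parameters, the same form gives a closed formula for the steady state
probabilities and a criterion for the spectrum to be real.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

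%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The classical Hall-Littlewood functions have an algebraic side and an
enumerative side~\cite{Mcd}. They are produced by the affine Hecke algebra,
and they are orthogonal for a deformed scalar product. Their transition
matrices are made of polynomials with nonnegative coefficients, which count
tableaux and appear in geometry and in statistical physics.

In the algebra $\Sym$ of noncommutative symmetric functions, these two sides
have so far belonged to different objects. Hivert~\cite{Hiv} defined
Hall-Littlewood functions by means of a Hecke algebra. They were extended to
Macdonald-like functions with many parameters in~\cite{HLT,BZ,LNT}, but the
entries of all the resulting Kostka matrices are monomials.
Novelli, Thibon and Williams~\cite{NTW} defined another family $S^J(q)$,
starting from Tevlin's bases. Its Kostka matrix $E_I^J(q)$ has nontrivial
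entries. The last column counts permutation tableaux, and hence gives the steady
state of the PASEP~\cite{CW1}. No Hecke algebra is visible in this construction,
and it is asked in~\cite{NTW} whether the two theories can be unified.
The combinatorial conjectures of~\cite{NTW} were proved by Nunge~\cite{Nun}.
The two theories were compared further in~\cite{NTT}, where it is observed that
the multiparameter families obtained there do not seem to be related to
permutation tableaux.

We give a positive answer to the question. The affine Hecke algebra of type
$\tilde C_{n-1}$, with parameters $q,a,b,c,d$, acts on $\Sym_n$. Up to a
factor, there is only one bilinear form for which its generators are
self-adjoint. The Macdonald-like functions $\tH_J$ of~\cite{HLT}, at suitable
geometric sequences of parameters, are the eigenvectors of the Murphy elements,
and they are orthogonal with factorized norms (Theorem~\ref{thm-orth}).
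For $a=b=-q$ and $c=d=0$, they are Hivert's functions, and for the same values
we prove that
\begin{equation}\label{eq-main}
E_I^J(q)=(1-q)\,\Big\langle S^J\Big(\frac{A}{1-q}\Big),\,R_{\hat I}\Big\rangle ,
\end{equation}
where $R_{\hat I}$ is the ribbon whose descent set is the complement of that of
$I$ (Theorem~\ref{thm-gram}). So one theory is an orthogonal basis of the form,
and the other one is a Gram matrix. The alternating formula of~\cite{NTW} for
permutation tableaux is the expansion of a scalar product in the orthogonal
basis.

The four new parameters are the boundary parameters of the PASEP. The formula
of~\cite{NTW} therefore extends to arbitrary rates
(Corollary~\ref{cor-steady}). The signs of the norms show that the generator has
a real spectrum in an explicit region, which contains the whole reverse bias
phase when $\gamma=\delta=0$ (Theorem~\ref{thm-real}). Finally, the functions
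$S^J(A/(1-q))$ belong to a larger family indexed by Dyck paths. We show that the
scalar products of this family with ribbons count signed permutations by
crossings and by drops in a unit interval order (Theorem~\ref{thm-pos}).
It follows that the type $B$ and colored matrices proposed in~\cite{NTW} have
nonnegative coefficients (Corollary~\ref{cor-B}).

Several ingredients are known in other languages. Our module is the spin
representation of the two-boundary Temperley-Lieb algebra. De Gier and
Nichols~\cite{dGN} diagonalized its Murphy elements and computed its Gram
determinant, and its relation with the PASEP is used in~\cite{dGE}. We build the
form from the Matrix Ansatz~\cite{DEHP,USW}. Up to the order of its columns, its
matrix is one of those used by Lazarescu~\cite{Laz} to study the current. Steady
states with spectral parameters appear in~\cite{Can,CMW}, and geometric
progressions of such parameters are the usual fusion procedure~\cite{Van,Yang}.
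Expansions of the steady state in product measures are known on special
hypersurfaces, see~\cite{Sch,NS}. The contributions of the present paper are the
identification of both Hall-Littlewood theories inside this module, and the
consequences listed above. We prove everything that we need about the module.

Let us also say what is not achieved. Our Hecke algebra acts on descent sets,
and is not Hivert's action on the variables. Positivity is proved only for the
two families of boundary parameters of Theorem~\ref{thm-pos}. In particular, we
fall short of the deeper positivity problem in this area, Rains' conjecture on
Koornwinder moments~\cite{CW3,CKKLLS,CKK}, of which we prove no new case.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notations and background}

\subsection{Compositions and ribbons}

Throughout, $n=N+1\ge2$, and the ground field is $\K={\mathbb Q}(q,a,b,c,d)$
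unless the parameters are specialized. We write $[k]=(1-q^k)/(1-q)$ and
$(x;q)_k=\prod_{i<k}(1-xq^i)$, and $(x,y;q)_k=(x;q)_k(y;q)_k$.

A composition $I=(i_1,\dots,i_r)$ of $n$ has length $l(I)=r$ and descent set
$\Des(I)\subseteq\{1,\dots,N\}$. We write $I\succeq J$ when
$\Des(I)\supseteq\Des(J)$, and we set $[I]!=[i_1]!\cdots[i_r]!$. The mirror image
of $I$ is $\bar I$, and $\hat I$ is the composition whose descent set is the
complement of $\Des(I)$.

Let $V$ be a vector space with basis $v_0,v_1$. We identify $\Sym_n$ with
$V^{\otimes N}$ by
\begin{equation}
R_I=v_w=v_{w_1}\otimes\cdots\otimes v_{w_N},\qquad
w_s=1\iff s\in\Des(I).
\end{equation}
The involution $\omega$ reverses the order of the factors and exchanges $v_0$
with $v_1$. For $\xi=(\xi_1,\dots,\xi_N)$, let
\begin{equation}
\KK(\xi)=(v_0+\xi_1v_1)\otimes\cdots\otimes(v_0+\xi_Nv_1).
\end{equation}
Thus $S^{1^n}=\KK(1,\dots,1)$. Recall from~\cite{KLT} that
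$(q;q)_n\,S_n(A/(1-q))=\KK(q,q^2,\dots,q^{N})$. A product of two ribbons
inserts a factor $v_0+v_1$ between them. Hence, if
\begin{equation}\label{eq-mJ}
m(J)=(m_0,\dots,m_N)=(0,1,\dots,j_1-1,\ 0,1,\dots,j_2-1,\ \dots),
\end{equation}
then
\begin{equation}\label{eq-SJ}
S^J\Big(\frac A{1-q}\Big)=\frac{\KK(q^{m_1},\dots,q^{m_N})}{(1-q)^n\,[J]!}.
\end{equation}

\subsection{The functions of Hivert, Lascoux and Thibon}

Let $J$ be a composition of $n$ and $1\le s\le N$. Let $i$ be the number of
descents of $J$ smaller than $s$, and let $j=s-1-i$. We set
\begin{equation}\label{eq-xy}
\big(x_s(J),y_s(J)\big)=
\begin{cases}
(-aq^i,\,-cq^j)&\text{if } s\in\Des(J),\\
(-cq^j,\,-aq^i)&\text{otherwise,}
\end{cases}
\end{equation}
and $\tH_J=\KK(x_1(J),\dots,x_N(J))$. This is the Macdonald-like function
of~\cite{HLT}, for the parameters $t_{i+1}=-aq^i$ and $q_{j+1}=-cq^j$.
For $a=-q$ and $c=0$, it is Hivert's Hall-Littlewood function in the
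normalization of~\cite{HLT}:
\begin{equation}\label{eq-hiv}
\tH_J=\sum_{I\preceq J}q^{\st(I,J)}R_I,\qquad
\st(I,J)=\#\{(s,t)\in\Des(I)\times\Des(J)\mid s\ge t\}.
\end{equation}

Let $g_J$ be the linear form on $\Sym_n$ defined by
\begin{equation}
g_J(v_w)=\prod_{s:\,w_s=0}(-y_s(J)),\qquad\text{so that}\qquad
g_J(\KK(\xi))=\prod_{s=1}^N(\xi_s-y_s(J)).
\end{equation}
If $J\ne J'$ and $s$ is the first place where their descent sets differ, then
$x_s(J')=y_s(J)$. Hence, as in~\cite{LNT},
\begin{equation}\label{eq-dual}
g_J(\tH_{J'})=\delta_{JJ'}\,\Pi_J,\qquad \Pi_J=\prod_{s=1}^N\big(x_s(J)-y_s(J)\big).
\end{equation}
So the $\tH_J$ form a basis whenever all the $\Pi_J$ are nonzero.

\subsection{The functions of Novelli, Thibon and Williams}

Let $\Psi_M$ be Tevlin's monomial basis. We need two facts
from~\cite[Section 3]{NTW}. First, $S^J(q)=\sum_M C_M^J\,\Psi_M$, where
$C_M^{(n)}=1$ and, for $J=(p,J')$ with $p<n$,
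\begin{equation}\label{eq-Crec}
C_M^J=\qbin{r+p-1}{p}\,C_{M'}^{J'},\qquad r=1+\#\{t\in\Des(M)\mid t\ge p\}.
\end{equation}
Here $M'$ is obtained by deleting the first $p$ cells of the diagram of $M$.
Second, the basis $L_I(q)=\sum_{M\succeq I}q^{\st(M,I)}\Psi_M$ satisfies
\begin{equation}\label{eq-psi}
\Psi_M=\sum_{I\succeq M}\psi_{IM}\,L_I(q),\qquad
\psi_{IM}=(-1)^{l(I)-l(M)}\prod_{s\in\Des(I)}q^{-r_s(M)},
\end{equation}
where $r_s(M)=1+\#\{t\in\Des(M)\mid t>s\}$. In the notation of~\cite{NTW},
$\psi_{IM}=(-1/q)^{l(I)-l(M)}q^{-\st'(I,M)}$. The Kostka matrix is defined by
$S^J(q)=\sum_I E_I^J(q)L_I(q)$.

\subsection{The Matrix Ansatz}

Let $\A$ be the algebra generated by $\dd$ and $\ee$ with the relation
$\dd\ee-q\,\ee\dd=1-q$. The elements $\D=(1+\dd)/(1-q)$ and $\E=(1+\ee)/(1-q)$
satisfy $\D\E-q\E\D=\D+\E$. We set
\begin{equation}
\ell_{a,c}=\ee+ac\,\dd-a-c,\qquad r_{b,d}=\dd+bd\,\ee-b-d.
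\end{equation}
The next lemma is standard~\cite{DEHP,USW}.

\begin{lemma}\label{lem-phi}
There is a unique linear form $\varphi=\varphi_{a,c}$ on $\A$ which vanishes on
$\ell_{a,c}\A$ and on $\A r_{b,d}$, and such that $\varphi(1)=1$. If $Z$ is a
word of length at most $N$ in $\dd,\ee$, then $(abcd;q)_N\,\varphi(Z)$ is a
polynomial in the parameters. Moreover, for all $Z\in\A$,
\begin{equation}\label{eq-shift}
\varphi_{a,c}\big((1-a\dd)Z\big)=\frac{(1-ab)(1-ad)}{1-abcd}\,\varphi_{aq,c}(Z),
\end{equation}
and the same holds with $a$ and $c$ exchanged.
\end{lemma}

\Proof
The formulas
\[
f\cdot\dd=tf(t),\qquad f\cdot\ee=(a+c-act)f(qt)+\frac{f(t)-f(qt)}t
\]
make $\K[t]$ a right $\A$-module in which $1\cdot\ell_{a,c}=0$. The quotient
$\A/\ell_{a,c}\A$ is spanned by the powers of $\dd$, by induction on the number
of letters $\ee$. So it is isomorphic to this module. The polynomial
$t^k\cdot r_{b,d}$ has degree $k+1$ and leading coefficient $1-abcdq^k$. This
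proves the first two statements.

A direct computation gives $(1-a\dd)\ell_{aq,c}=\ell_{a,c}(1-aq\,\dd)$. By
uniqueness, the left-hand side of~\eqref{eq-shift} is then
$\varphi(1-a\dd)\,\varphi_{aq,c}(Z)$. The equations
$\varphi(\ell_{a,c})=\varphi(r_{b,d})=0$ give
$\varphi(\dd)=(b+d-bd(a+c))/(1-abcd)$, whence the constant.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The affine Hecke algebra and its invariant form}

\subsection{An action on $\Sym_n$}

Let $\sigma=v_{01}-v_{10}\in V\otimes V$. Let $\lambda$ be the linear form which
takes the values $0,1,-q,0$ on $v_{00},v_{01},v_{10},v_{11}$, and let
$U(v)=\lambda(v)\sigma$. For $1\le s<N$, we set $T_s=q-U_s$, where $U_s$ is $U$
acting on the factors $s$ and $s+1$. This is the usual action of the Hecke
algebra of type $A$ on $V^{\otimes N}$, with $(T_s-q)(T_s+1)=0$.
We let $T_0$ act on the first factor and $T_N$ on the last one, by
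\begin{equation}
\begin{aligned}
T_0v_0&=-ac\,v_1, & T_0v_1&=v_0-(a+c)v_1,\\
T_Nv_1&=-bd\,v_0, & T_Nv_0&=v_1-(b+d)v_0.
\end{aligned}
\end{equation}
Then $(T_0+a)(T_0+c)=(T_N+b)(T_N+d)=0$. Conjugation by $\omega$, together with
the exchange of $(a,c)$ and $(b,d)$, sends $T_s$ to $T_{N-s}$. The Murphy
elements are $Y_1=T_0$ and $Y_{s+1}=q^{-1}T_sY_sT_s$.

\begin{proposition}\label{prop-murphy}
We have $Y_s\tH_J=x_s(J)\tH_J$ for all $s$ and $J$. For $N\ge2$, the operators
$T_0,\dots,T_N$ satisfy the braid relations of type $\tilde C_N$.
\end{proposition}

\Proof
If $x\in\{-a,-c\}$, then $T_0(v_0+xv_1)=x(v_0+xv_1)$. This is the case $s=1$.
Assume the result for $s$, and write $x=x_s(J)$, $x'=x_{s+1}(J)$ and $H=\tH_J$.
On the factors $s$ and $s+1$, we have
\[
U\big((v_0+xv_1)\otimes(v_0+x'v_1)\big)=(x'-qx)\sigma.
\]
If both or neither of $s$ and $s+1$ are descents, then $x'=qx$. So $T_sH=qH$,
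and $Y_{s+1}H=x'H$.

Otherwise, let $J'$ be obtained by exchanging $s$ and $s+1$ in the descent set,
and let $H'=\tH_{J'}$. The sequence $x(J')$ is $x(J)$ with $x$ and $x'$
exchanged. So $H-H'$ has the factor $(x'-x)\sigma$ in positions $s,s+1$, and
\begin{equation}\label{eq-semi}
T_sH=\frac{(q-1)x'}{x'-x}\,H+\frac{x'-qx}{x'-x}\,H'.
\end{equation}
Since $Y_sH=xH$ and $Y_sH'=x'H'$, we get
$Y_sT_sH=x'(T_s-q+1)H=qx'T_s^{-1}H$. Hence $Y_{s+1}H=x'H$.

In particular $Y_1$ and $Y_2$ commute, that is, $T_0T_1T_0T_1=T_1T_0T_1T_0$.
The relation between $T_{N-1}$ and $T_N$ follows by conjugation by $\omega$.
The remaining relations are those of type $A$, or involve disjoint factors.
\qed

\subsection{The scalar product}

We define a symmetric bilinear form on $\Sym_n$ by
\begin{equation}\label{eq-form}
\<v_w,v_{w'}\>=\varphi\big(X_{w_1w'_1}\cdots X_{w_Nw'_N}\big),\qquad
\begin{pmatrix}X_{00}&X_{01}\\X_{10}&X_{11}\end{pmatrix}
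=\begin{pmatrix}\ee&1\\1&\dd\end{pmatrix}.
\end{equation}
The antiautomorphism of $\A$ which exchanges $\dd$ and $\ee$ shows that
$\<\omega F,\omega G\>$ is obtained from $\<F,G\>$ by exchanging $(a,c)$ and
$(b,d)$.

\medskip
{\footnotesize
For example, if $c=d=0$ and $n=2$, then $\<R_2,R_2\>=a$, $\<R_2,R_{11}\>=1$ and
$\<R_{11},R_{11}\>=b$. The functions $\tH_2=R_2$ and $\tH_{11}=R_2-aR_{11}$ are
orthogonal, and $\<\tH_{11},\tH_{11}\>=-a(1-ab)$.
\par}

\begin{theorem}\label{thm-orth}
(i) The operators $T_0,\dots,T_N$ are self-adjoint for the form~\eqref{eq-form}.
Every bilinear form with this property is a multiple of it.

(ii) For a composition $J$ with $i$ descents, let
\[
\kappa_J=\frac{(ab,ad;q)_i\,(bc,cd;q)_{N-i}}{(abcd;q)_N}.
\]
Then
\begin{equation}\label{eq-cauchy}
\<F,G\>=\sum_J\frac{\kappa_J}{\Pi_J}\,g_J(F)\,g_J(G),
\qquad\text{and}\qquad
\<\tH_I,\tH_J\>=\delta_{IJ}\,\kappa_J\Pi_J.
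\end{equation}
\end{theorem}

\Proof
(i) On two consecutive factors, consider the $\A$-valued symmetric form
$\Phi(v_{ij},v_{kl})=X_{ik}X_{jl}$. The values of $\Phi(\sigma,\cdot)$ on
$v_{00},v_{01},v_{10},v_{11}$ are
\[
0,\qquad \ee\dd-1,\qquad 1-\dd\ee=-q(\ee\dd-1),\qquad 0 .
\]
Hence $\Phi(Uv,v')=\lambda(v)\lambda(v')(\ee\dd-1)$, which is symmetric in $v$
and $v'$. So $T_s$ is self-adjoint for $1\le s<N$. On the first factor, the
pairing of $T_0v_0$ with $v_1$ is $-ac\,\dd$, and that of $v_0$ with $T_0v_1$ is
$\ee-a-c$. They differ by $\ell_{a,c}$, so $T_0$ is self-adjoint. The case of
$T_N$ follows by symmetry.

Consider now any bilinear form for which all the $T_s$ are self-adjoint. The
$Y_s$ are then self-adjoint, and the sequences $x(J)$ are distinct, so the
$\tH_J$ are orthogonal. Suppose that some $T_s$ preserves the plane spanned by
$\tH_J$ and $\tH_{J'}$, and that both off-diagonal entries of its matrix are
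nonzero. Then self-adjointness determines the norm of $\tH_{J'}$ from that of
$\tH_J$. By~\eqref{eq-semi}, this applies when a descent is moved by one place.
It also applies to $T_N$ when the descent $N$ is added or removed, because
$v_0+x_N(J)v_1$ is not proportional to the eigenvectors $v_1-bv_0$ and
$v_1-dv_0$ of $T_N$. These moves connect all compositions, which proves
uniqueness.

(ii) In the first factor of~\eqref{eq-form}, we may replace $\ee$ by
$a+c-ac\,\dd$. The matrix $X$ then becomes
\[
\frac{1-a\dd}{c-a}\begin{pmatrix}c^2&c\\c&1\end{pmatrix}
+\frac{1-c\dd}{a-c}\begin{pmatrix}a^2&a\\a&1\end{pmatrix}.
\]
Each term has the scalar part
$(x_1-y_1)^{-1}\,{}^t(-y_1,1)\,(-y_1,1)$, with $(x_1,y_1)$ as in~\eqref{eq-xy}.
The first one corresponds to $1\in\Des(J)$ and the second one to
$1\notin\Des(J)$. By~\eqref{eq-shift}, the first term leaves the form on the
$N-1$ remaining factors with parameters $(aq,c)$, multiplied by
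$(1-ab)(1-ad)/(1-abcd)$. The second term leaves the form with parameters
$(a,cq)$, multiplied by $(1-bc)(1-cd)/(1-abcd)$. The first formula follows by
induction on $N$, and the second one follows from~\eqref{eq-dual}.
\qed

By Lemma~\ref{lem-phi}, the form $(abcd;q)_N\<\ ,\ \>$ has polynomial entries.
Self-adjointness therefore holds for all values of the parameters, and
so does~\eqref{eq-cauchy}, multiplied by $(abcd;q)_N$, as long as no $\Pi_J$
vanishes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The transition matrix $M(S(q),L(q))$ as a Gram matrix}

In this section, we take
\begin{equation}\label{eq-spec}
a=b=-q,\qquad c=z,\qquad d=0,
\end{equation}
where $z$ is an indeterminate. Let
\begin{equation}
L_I(q,z)=\sum_{M\succeq I}\frac{q^{\st(M,I)}}{(-qz;q)_{l(M)-1}}\,\Psi_M,
\qquad S^J(q)=\sum_I E_I^J(q,z)\,L_I(q,z).
\end{equation}
At $z=0$, we recover $L_I(q)$ and $E_I^J(q)$. At $z=1$, we get the type $B$ basis
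proposed at the end of~\cite[Section 5]{NTW}. We encode the scalar product by the
linear map
\begin{equation}
\Gamma(F)=\sum_I\<F,R_{\hat I}\>\,L_I(q,z).
\end{equation}

\begin{theorem}\label{thm-gram}
For every composition $J$ of $n$,
\begin{equation}\label{eq-gram}
S^J(q)=(1-q)\,\Gamma\Big(S^J\Big(\frac A{1-q}\Big)\Big).
\end{equation}
Equivalently, $E_I^J(q,z)=(1-q)\<S^J(A/(1-q)),R_{\hat I}\>$. Moreover, if $\tH$
denotes Hivert's functions~\eqref{eq-hiv}, then the $\omega\tH_{\bar M}$ form an
orthogonal basis, and $\Gamma(\omega\tH_{\bar M})$ is a nonzero multiple of
$\Psi_M$.
\end{theorem}

\Proof
We apply Theorem~\ref{thm-orth} at the right end, that is, after conjugation by
$\omega$. Since $(b,d)=(-q,0)$, the orthogonal basis is made of the
$\omega\tH_{\bar M}$. Write $r_s=r_s(M)$. The corresponding linear forms and
constants are
\[
g'_M\Big(\bigotimes_s(\lambda_sv_0+\mu_sv_1)\Big)
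=\prod_{s\in\Des(M)}\lambda_s\prod_{s\notin\Des(M)}(\lambda_s-q^{r_s}\mu_s),
\]
\[
\Pi'_M=\prod_{s\in\Des(M)}q^{r_s}\prod_{s\notin\Des(M)}(-q^{r_s}),
\qquad \kappa'_M=(q^2,-qz;q)_{l(M)-1}.
\]
The ribbon $R_{\hat I}$ has the factor $v_0$ exactly at the descents of $I$.
So $g'_M(R_{\hat I})$ vanishes unless $I\succeq M$, and in that case
$g'_M(R_{\hat I})/\Pi'_M=\psi_{IM}$. By~\eqref{eq-psi},
\[
\sum_{I\succeq M}\psi_{IM}L_I(q,z)=\frac{\Psi_M}{(-qz;q)_{l(M)-1}}.
\]
Formula~\eqref{eq-cauchy} now gives
\begin{equation}\label{eq-Gamma}
\Gamma(F)=\sum_M (q^2;q)_{l(M)-1}\,g'_M(F)\,\Psi_M .
\end{equation}
Together with~\eqref{eq-dual}, this proves the last assertion.

By~\eqref{eq-SJ} and~\eqref{eq-Gamma}, the coefficient of $\Psi_M$ in the
right-hand side of~\eqref{eq-gram} is
\begin{equation}\label{eq-C}
\frac{[l(M)]!}{[J]!}\prod_{s\notin\Des(M)}[r_s(M)+m_s],\qquad m=m(J).
\end{equation}
It remains to check that this satisfies~\eqref{eq-Crec}. Let $p=j_1$, and let $r$
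be as in~\eqref{eq-Crec}. For $s<p$, we have $m_s=s$, so that
\[
r_s(M)+m_s=r+p-1-\#\{t\notin\Des(M)\mid s<t<p\}.
\]
There are $p-1-(l(M)-r)$ non-descents smaller than $p$. Read from right to left,
they contribute the factors $[r+p-1],[r+p-2],\dots,[l(M)+1]$. Multiplying by
$[l(M)]!$, we get $[r+p-1]!$.

If $p=n$, then $r=1$ and~\eqref{eq-C} equals $1$. Otherwise $m_p=0$. If $p$ is
a descent of $M$, then $l(M')=r-1$. If it is not, then $l(M')=r$, and the place
$p$ contributes the factor $[r]$. In both cases, the quotient of~\eqref{eq-C} by
the same expression for $(M',J')$ is $[r+p-1]!/([p]!\,[r-1]!)$, as required.
\qed

\medskip
{\footnotesize
For example, if $M=(2,1,1)$ and $J=(2,2)$, then $(m_1,m_2,m_3)=(1,0,1)$. The only
non-descent of $M$ is $1$, and $r_1(M)=3$. Formula~\eqref{eq-C} gives
$[3]!\,[4]/[2]^2=[4][3]/[2]$, in agreement with the tables of~\cite{NTW}.
\par}
\medskip

The bases of~\cite{LNT} are made of vectors $\KK(\xi)$. Applying $\Gamma$ to them
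gives multiparameter analogues of the $S^J(q)$. By~\eqref{eq-Gamma}, their
coefficients on the $\Psi_M$ are still products of linear factors.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The PASEP with general boundary rates}

\subsection{The generator}

Consider the PASEP on $N$ sites. Particles jump to the right at rate $1$ and to
the left at rate $q$. At the left end, they enter at rate $\alpha$ and leave at
rate $\gamma$. At the right end, they leave at rate $\beta$ and enter at rate
$\delta$. We assume that $\alpha,\beta,q>0$, that $\gamma,\delta\ge0$ and that
$q\ne1$. As in~\cite{USW}, we define $a,b,c,d$ by
\begin{equation}\label{eq-rates}
a+c=\frac{1-q-\alpha+\gamma}{\alpha},\quad ac=-\frac\gamma\alpha,\quad
b+d=\frac{1-q-\beta+\delta}{\beta},\quad bd=-\frac\delta\beta .
\end{equation}
We identify $v_w$ with the indicator function of the state $w$, in which $w_s=1$
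means that site $s$ is occupied. The generator $\LL$ then acts on $\Sym_n$, and
the constant function $1$ is $S^{1^n}$.

\begin{proposition}\label{prop-gen}
We have
\[
\LL=\alpha T_0+T_1+\dots+T_{N-1}+\beta T_N+1-Nq-\alpha-\beta .
\]
In particular, $\LL$ is self-adjoint.
\end{proposition}

\Proof
Let $\eta_s$ be the operator of multiplication by $w_s$. The jumps across the
bond $(s,s+1)$ send $v_{01}$ to $v_{10}-qv_{01}$, and $v_{10}$ to
$qv_{01}-v_{10}$. This operator is $T_s-q+(1-q)(\eta_{s+1}-\eta_s)$.
The left reservoir sends $v_0$ to $\gamma v_1-\alpha v_0$, and $v_1$ to
$\alpha v_0-\gamma v_1$. By~\eqref{eq-rates}, this operator is
$\alpha T_0-\alpha+(1-q)\eta_1$. In the same way, the right reservoir gives
$\beta T_N-\beta+(1-q)(1-\eta_N)$. The terms in $\eta_s$ cancel in the sum.
\qed

\subsection{The steady state}

\begin{corollary}\label{cor-steady}
If $a\neq c$, the steady state probability of $w$ is proportional to
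\begin{equation}\label{eq-steady}
\sum_J (ab,ad;q)_{l(J)-1}\,(bc,cd;q)_{n-l(J)}
\prod_{s=1}^N\frac{(1-y_s(J))\,(-y_s(J))^{1-w_s}}{x_s(J)-y_s(J)},
\end{equation}
where $J$ runs over the compositions of $n$, and $0^0=1$.
\end{corollary}

\Proof
Since $ac\le0$ and $a\ne c$, no $\Pi_J$ vanishes. By Theorem~\ref{thm-orth}, the
sum is $(abcd;q)_N\<S^{1^n},v_w\>$. The linear form
$(abcd;q)_N\<S^{1^n},\cdot\>$ vanishes on the image of $\LL$, because $\LL$ is
self-adjoint and $\LL S^{1^n}=0$. So it is a multiple of the steady state.

It is not zero. Indeed, $\<S^{1^n},v_w\>$ is $(1-q)^N$ times the value of
$\varphi$ on the word in $\D,\E$ which encodes $w$. By~\cite{CW2}, this value
multiplied by $\prod_{i<N}(\alpha\beta-q^i\gamma\delta)$ is the generating
polynomial of the staircase tableaux of type $w$, which is positive.
\qed

For $a=b=-q$ and $c=d=0$, we have $\alpha=\beta=1$ and $\gamma=\delta=0$.
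Up to the exchange of left and right and of particles and holes,
\eqref{eq-steady} is then the formula of~\cite{NTW}.

\subsection{Reality of the spectrum}

We now order the parameters so that $a\ge0\ge c$ and $b\ge0\ge d$.

\begin{theorem}\label{thm-real}
Assume that $q<1$ and $ab\,q^{N-1}>1$, or that $q>1$ and $ab\,q^{N-1}<1$.
Then $\LL$ is diagonalizable and all its eigenvalues are real. This holds in
particular for all $N$, $\alpha$ and $\beta$ when $q>1$ and $\gamma=\delta=0$.
\end{theorem}

\Proof
By Proposition~\ref{prop-gen}, it is enough to show that the form
$(abcd;q)_N\<\ ,\ \>$ is definite. By~\eqref{eq-rates},
$\alpha(1+a)(1+c)=\beta(1+b)(1+d)=1-q$. So $c$ and $d$ lie in $(-1,0]$ if $q<1$,
and are smaller than $-1$ if $q>1$.

Under either hypothesis $a>c$. So $x_s(J)-y_s(J)$ is negative at the descents of
$J$ and positive elsewhere. Let $J$ have $i$ descents. Since $ad\le0$ and
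$bc\le0$, the norm of $\tH_J$ has the sign of
\[
(-1)^i\,(ab;q)_i\,(cd;q)_{N-i}.
\]
In the first case, all the factors of $(ab;q)_i$ are negative and those of
$(cd;q)_{N-i}$ are positive, so this sign is $+1$. In the second case the
opposite holds, and the sign is $(-1)^N$. In both cases it does not depend on
$J$. Finally, if $q>1$ and $\gamma=\delta=0$, then $a=b=0$.
\qed

\medskip
{\footnotesize
Some condition is necessary. For $N=2$, $\gamma=\delta=0$ and $\alpha=\beta$, two
of the eigenvalues are the roots of a quadratic polynomial with discriminant
$\alpha^2-2(3-q)\alpha+(1+q)^2$. It is negative for $q=1/2$ and $\alpha=1$.
\par}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unit interval orders and enumeration formulas in type B}

\subsection{Dyck paths and crossings}

Consider a Dyck path with up steps $0,1,\dots,N$ and down steps
$0',1',\dots,N'$, both numbered from left to right. Let $m_s$ be the height at
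which the up step $s$ starts. Then $m_0=0$ and $0\le m_s\le m_{s-1}+1$. We write
$t\prec s$ if $t'$ comes before $s$, that is, if $t<s-m_s$. This is the natural
unit interval order of the path. We set
\begin{equation}
\XX_m=(1-q)^{-N}\,\KK(q^{m_1},\dots,q^{m_N}).
\end{equation}
The sequence $m(J)$ of~\eqref{eq-mJ} describes a succession of peaks of heights
$j_1,j_2,\dots$. By~\eqref{eq-SJ} and Theorem~\ref{thm-gram},
\begin{equation}\label{eq-EX}
[J]!\,E_I^J(q,z)=\<\XX_{m(J)},R_{\hat I}\>
\end{equation}
under the specialization~\eqref{eq-spec}.

A \emph{signed permutation} is here a pair $(\pi,\nu)$, where $\pi$ is a
permutation of $\{0,\dots,N\}$ and $\nu\subseteq\{1,\dots,N\}$. Write the steps
of the path on a line, and join $s$ to $\pi(s)'$ by an arc. Draw the arc below
the line if $\pi(s)\prec s$, and above it otherwise. Let
\[
\Drop_m(\pi,\nu)=\nu\cup\{s\mid\pi(s)\prec s\}.
\]
Let $\Cr_m(\pi,\nu)$ be the sum of the following three numbers:
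\begin{itemize}
\item the number of pairs of crossing arcs on the same side of the line;
\item the sum, over the lower arcs, of the height of the path just after the down
step at which the arc begins;
\item the sum, over $s\in\nu$, of the number of lower arcs which begin before the
step $s$ and end at $s$ or later.
\end{itemize}
For $m=(0,\dots,0)$ and $\nu=\emptyset$, this is Corteel's number of
crossings~\cite{Cor}. For crossings of signed permutations in relation with type
$B$ tableaux, see~\cite{CJK}.

\begin{theorem}\label{thm-pos}
Let $m$ be a Dyck path as above, and let $I$ be a composition of $n$.

(i) For $a=b=-q$, $c=z$ and $d=0$,
\begin{equation}\label{eq-perm}
\<\XX_m,R_{\hat I}\>=\sum_{\Drop_m(\pi,\nu)=\Des(I)}z^{|\nu|}\,q^{\Cr_m(\pi,\nu)}.
\end{equation}

(ii) For $a=-q$ and $c=0$, that is, for $\alpha=1$ and $\gamma=0$, the scalar
product $\<\XX_m,R_{\hat I}\>$ is a polynomial in $q$, $1/\beta$ and
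$\delta/\beta$ with nonnegative integer coefficients.
\end{theorem}

\subsection{A lemma on divided differences}

Assume that $cd=0$, and put
\[
u=\frac{1+a}{1-q},\qquad B=\frac{(1+b)(1+d)}{1-q}=\frac1\beta,\qquad
\rho=-bd=\frac\delta\beta .
\]
For $Z\in\A$, the value $\varphi_{a,c}(Z)$ is a polynomial in $u$, which we denote
by $f_Z(u)$. For $0\le k\le j$, let $\<k,j|$ be the linear form on $\A$ which
sends $Z$ to the divided difference of $f_Z$ at the points $[k],[k+1],\dots,[j]$.
We set $\<k+1,k|=0$. For $Y\in\A$, we write $\<k,j|Y$ for the form
$Z\mapsto\<k,j|(YZ)$. Finally, let
\begin{equation}
\D_k=\frac{1+q^k\dd}{1-q},\qquad \E_k=\frac{\ee+q^k}{1-q},\qquad
\theta_j=[j](1+\rho q^j)+Bq^j.
\end{equation}

\begin{lemma}\label{lem-dd}
For $0\le k\le j$ and $h=j-k$,
\begin{align}
\<k+1,j+1|&=\<k,j|+q^k[h+1]\,\<k,j+1|,\label{eq-down}\\
\<k,j|\D_k&=\theta_j\,\<k+1,j+1|+\rho q^{j-1}\,\<k+1,j|,\label{eq-D}\\
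\<k,j|\E_k&=cq^h\theta_j\,\<k+1,j+1|+(1-bcq^{h-1})\,\<k+1,j|.\label{eq-E}
\end{align}
\end{lemma}

\Proof
Formula~\eqref{eq-down} is the recursion for divided differences, since
$[j+1]-[k]=q^k[h+1]$. Let
\[
\tau f(u)=f(qu+1),\qquad \Delta f=\frac{\tau f-f}{qu+1-u}=\frac{f-\tau f}{a}.
\]
The substitution $\tau$ replaces $a$ by $aq$, and the point $[i]$ by $[i+1]$.
We use the same symbols $\<k,j|$ for divided differences of polynomials. Then
\begin{equation}\label{eq-rules}
\begin{gathered}
\<k,j|(u-[k])f=\<k+1,j|f,\qquad
\<k,j|\tau f=q^h\<k+1,j+1|f,\\
\<k,j|\Delta f=[h+1]\<k,j+1|f.
\end{gathered}
\end{equation}
The first two rules are standard. The third one follows from
$(\Delta^hf)([k])=[h]!\,\<k,j|f$, which is proved by induction on $h$
from~\eqref{eq-down}.

Let $f=f_Z$. By~\eqref{eq-shift}, $f-af_{\dd Z}=(1-ab)(1-ad)\tau f$. We also have
$f_{\ee Z}=(a+c)f-acf_{\dd Z}$. Since $cd=0$, this gives
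\[
f_{\dd Z}=\Delta f+(b+d-abd)\tau f,\qquad f_{\ee Z}=af+c(1-ab)\tau f .
\]
Using $f=\tau f+a\Delta f$, we obtain
\begin{align*}
f_{\D_kZ}&=(u-[k])\Delta f+\big([k]+q^k(B+\rho u)\big)\tau f,\\
f_{\E_kZ}&=(u-[k])f+c\,(B-bu)\,\tau f.
\end{align*}
By~\eqref{eq-rules} and~\eqref{eq-down}, for $h\ge1$,
\begin{align*}
\<k,j|\,u\,\tau f&=q^h[k]\<k+1,j+1|f+q^{h-1}\<k+2,j+1|f\\
&=q^h[j]\<k+1,j+1|f+q^{h-1}\<k+1,j|f,
\end{align*}
and the last expression is also valid for $h=0$. Moreover,
$\<k,j|(u-[k])\Delta f=[h]\<k+1,j+1|f$, and $[h]+q^h[k]=[j]$. This
gives~\eqref{eq-D}. If $c\ne0$, then $d=0$ and $B-b[j]=\theta_j$, which
gives~\eqref{eq-E}. If $c=0$, then~\eqref{eq-E} is the first rule
of~\eqref{eq-rules}.
\qed

\subsection{Proof of Theorem~\ref{thm-pos}}

The value $a=-q$ corresponds to $u=[1]$. So by~\eqref{eq-form},
\[
\<\XX_m,R_{\hat I}\>=\<1,1|(Z_1\cdots Z_N),\qquad
Z_s=\begin{cases}\E_{m_s}&\text{if } s\in\Des(I),\\ \D_{m_s}&\text{otherwise.}\end{cases}
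\]
We read the Dyck path from left to right, starting just after the up step $0$.
At a down step we apply~\eqref{eq-down}. At the up step $s$ we apply~\eqref{eq-D}
or~\eqref{eq-E}, which absorbs $Z_s$. The index $k$ is always the current height
of the path, so that $k=m_s$ when we reach the step $s$, as the lemma requires.
At the end we have $k=0$, and $\<0,j|(1)=\delta_{j0}$.

If $c=0$, all the coefficients in Lemma~\ref{lem-dd} belong to $\NN[q,B,\rho]$.
This proves~(ii).

In case (i), we have $B=1$, $\rho=0$ and $\theta_j=[j+1]$. Let
$\Lambda_{k,j}=[j]!\,[h]!\,\<k,j|$, where $h=j-k$. The rules become
\begin{align*}
\Lambda_{k+1,j+1}&=[j+1]\,\Lambda_{k,j}+q^k\Lambda_{k,j+1},\\
\Lambda_{k,j}\D_k&=\Lambda_{k+1,j+1},\\
\Lambda_{k,j}\E_k&=zq^h\Lambda_{k+1,j+1}+(1+zq^h)[h]\,\Lambda_{k+1,j}.
\end{align*}

These rules also describe the construction of a signed permutation from left to
right. In the state $\Lambda_{k,j}$, there are $j$ open upper arcs and $h=j-k$
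open lower arcs. The step $0$ opens an upper arc, which gives $\Lambda_{1,1}$.
When one of $i$ open arcs on a given side is closed, it crosses those which were
opened after it. The choice of this arc therefore has generating polynomial
$[i]$, and each crossing is counted once.

A down step ending at height $k$ either closes an upper arc, or opens a lower arc
with weight $q^k$. This is the first rule. An up step $s$ which is not in
$\Drop_m$ is unsigned and opens an upper arc. This is the second rule. An up step
in $\Drop_m$ either opens an upper arc and is signed, with weight $zq^h$, or
closes a lower arc and may or may not be signed, with weight $(1+zq^h)[h]$.
This is the third rule. At the end no arc may remain open, and we
obtain~\eqref{eq-perm}.
\qed

\medskip
{\footnotesize
For example, let $m=(0,1,1)$, so that the steps are $0,1,0',2,1',2'$. Take $z=0$
and $I=(2,1)$. Then $\pi(2)=0$, and the lower arc begins at height $1$. The two
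upper arcs may or may not cross. Hence $\<\XX_m,R_{\hat I}\>=q+q^2$.
\par}

\subsection{The matrices of type $B$}

\begin{corollary}\label{cor-B}
For all $I$ and $J$, we have $E_I^J(q,z)\in\NN[q,z]$. The polynomial
$E_I^{1^n}(q,1)$ is the generating polynomial by rank of the type $B$ permutation
tableaux whose shape is encoded by $I$ in~\cite{NTW}.
\end{corollary}

\Proof
We compute~\eqref{eq-EX} as above, but with the forms $[j]!\,\<k,j|$. The weights
of the up steps are then $1$, $zq^h$ and $1+zq^h$. A down step ending at height
$k$ either lowers $j$ by one, with weight $[j]$, or raises $h$ by one, with weight
$q^k[h+1]$.

Consider the $p$ consecutive down steps of a peak of height $p$, and let $j$ and
$h$ be the values at its top. If $r$ of these steps are of the second kind, the
total weight is
\begin{multline*}
[j][j-1]\cdots[j-p+r+1]\cdot[h+1]\cdots[h+r]\cdot q^{\binom r2}\qbin pr\\
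=[p]!\ q^{\binom r2}\qbin{j}{p-r}\qbin{h+r}{r}.
\end{multline*}
The factors $[p]!$ cancel $[J]!$ in~\eqref{eq-EX}. So $E_I^J(q,z)$ is a sum of
products of $q$-binomial coefficients, monomials, and factors $1+zq^h$.

By~\eqref{eq-psi} and~\eqref{eq-C},
\[
E_I^{1^n}(q,1)=\sum_{M\preceq I}\psi_{IM}\,[r]^{\mu_1}[r-1]^{\mu_2}\cdots[1]^{\mu_r}
\prod_{t=1}^{r-1}(1+q^t),
\]
where $M=(\mu_1,\dots,\mu_r)$. By~\cite[Theorem 5.1]{NTW}, this sum is the
generating polynomial of the type $B$ permutation tableaux of shape $I$.
\qed

The parameter $z$ thus provides the extension to any number $z+1$ of colors
which was anticipated in~\cite{NTW}. By~\eqref{eq-rates}, the last column of the
matrix is the unnormalized steady state of the PASEP with $\alpha=1/(1+z)$,
$\gamma=qz/(1+z)$, $\beta=1$ and $\delta=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tables}

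The first table gives $E_I^J(q,z)$ for $n=3$. At $z=0$, it reduces to the matrix
$M_3(S(q),L(q))$ of~\cite{NTW}.

\begin{equation*}
\begin{array}{|c||c|c|c|c|}
\hline
I\backslash J&3&21&12&111\\
\hline\hline
3&1&1&1&1\\
\hline
21&z&[2]+z[3]&1+z[2]&2+q+z[2]^2\\
\hline
12&z&z&1+z[2]&1+z[2]\\
\hline
111&z^2&z[2]+z^2[3]&z[2]+z^2[3]&1+z[2](2+q)+z^2[2][3]\\
\hline
\end{array}
\end{equation*}

The second table gives $\<\XX_m,R_{\hat I}\>$ at $z=0$ for the five Dyck paths of
size $3$. Only $m=011$ does not come from a composition.

\begin{equation*}
\begin{array}{|c||c|c|c|c|c|}
\hline
I\backslash m&012&011&010&001&000\\
\hline\hline
3&[2][3]&[2]^2&[2]&[2]&1\\
\hline
21&0&q[2]&[2]^2&[2]&2+q\\
\hline
12&0&0&0&[2]&1\\
\hline
111&0&0&0&0&1\\
\hline
\end{array}
\end{equation*}

\end{document}
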